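\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\bs}{\mathcal{N}}
\newcommand{\iii}{\mathcal{I}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\PB}{\mathbf{\Pi}}

\begin{document}

\title{Uncountable unions of closed Haar null sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\footnotetext[1]{2020 \textit{Mathematics Subject Classification}: 03E15, 03E17, 28C10, 54H11.}
\footnotetext[2]{\textit{Key words}: Haar null sets, Haar meager sets, Aronszajn null sets, Polish groups, Tukey order.}

\maketitle

\begin{abstract}
Let $G$ be a non-locally-compact Polish group which admits an invariant metric or is
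non-archimedean. We construct continuum many closed Haar null subsets of $G$ such that no
uncountable subfamily has a Haar null union. Hence the Haar null ideal has the largest Tukey type
possible for a $\sigma$-ideal with a Borel base. The same holds for Haar meager sets, in these
groups and in every non-locally-compact Polish group containing a non-degenerate continuum.
We also answer a question of M. Elekes and Z. Vidny\'anszky on Aronszajn null sets.
\end{abstract}


\section{Introduction}

The Haar null sets of J. P. R. Christensen \cite{Ch} and the Haar meager sets of U. B. Darji
\cite{Da} extend the notions of measure zero and first category to all Polish groups. Both classes
are closed under countable unions. We determine here, for large classes of groups, how they behave
under uncountable unions. In a locally compact group the answer depends on set theory: under
Martin's Axiom, a union of fewer than $\cc$ null sets is null. Outside the locally compact setting
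the answer turns out to be decided in ZFC, and closed sets already exhibit the worst possible
behavior.

Let $G$ be a Polish group. A subset of $G$ is \textit{Haar null} if it is contained in a Borel set
$B$ for which there is a Borel probability measure $\mu$ with $\mu(gBh)=0$ for all $g,h\in G$. It
is \textit{Haar meager} if it is contained in a Borel set $B$ for which there are a non-empty
compact metric space $C$ and a continuous map $f:C\to G$ such that $f^{-1}(gBh)$ is meager for all
$g,h\in G$. We call $B$ \textit{locally thick} if there is a non-empty open set $V$ such that $B$
contains a translate $gKh$ of every compact set $K\subseteq V$. Such a set is neither Haar null nor
Haar meager. Indeed, some translate of a compact subset of $V$ has positive $\mu$-measure, and some
translate contains the image under $f$ of a non-empty open set.

At the other extreme, $E\subseteq G$ is a \textit{Sidon set} if $x_1x_2^{-1}x_3\neq x_4$ whenever
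$x_1,\dots,x_4\in E$ are pairwise distinct. A. Imolay-Kocsis and M. P\'alfy \cite[Theorem 2.1]{IP}
proved that in an uncountable Polish group every Borel Sidon set is Haar null and Haar meager. Our
main result is the following.\footnote[3]{By an \textit{invariant metric} we mean a compatible
two-sided invariant metric; such a metric is automatically complete. A Polish group is
\textit{non-archimedean} if it is isomorphic to a closed subgroup of the group of all permutations
of a countable set.}
\medskip

\noindent \textbf{Theorem A.} \textit{Let $G$ be a non-locally-compact Polish group. There is a
family $(E_a)_{a\in 2^\nn}$ of closed subsets of $G$, each homeomorphic to $\nn^\nn$, such that
every Borel set containing $E_a$ for uncountably many $a$ is locally thick.}

\textit{If $G$ admits an invariant metric or is non-archimedean, then the sets $E_a$ can be chosen
to be Sidon sets.}
\medskip

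For directed sets $P$ and $Q$ one writes $P\leq_T Q$ if some map from $P$ to $Q$ sends unbounded
sets to unbounded sets. They are \textit{Tukey equivalent} if also $Q\leq_T P$ (see \cite{Fr}).
Ideals are ordered by inclusion. Every $\sigma$-ideal with a Borel base on a Polish space is Tukey
below $[\cc]^{\leq\omega}$, the family of countable subsets of $\cc$. Theorem A shows that this
bound is attained.
\medskip

\noindent \textbf{Theorem B.} \textit{Let $G$ be a non-locally-compact Polish group.}
\begin{enumerate}
\item[(i)] \textit{If $G$ admits an invariant metric or is non-archimedean, then the Haar null
ideal, the Haar meager ideal and the $\sigma$-ideal generated by the closed Haar null sets are all
Tukey equivalent to $[\cc]^{\leq\omega}$.}
\item[(ii)] \textit{If $G$ contains a continuum with more than one point, then the Haar meager
ideal is Tukey equivalent to $[\cc]^{\leq\omega}$.}
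\end{enumerate}
\textit{In particular, these ideals have additivity $\omega_1$ and cofinality $\cc$.}
\medskip

Part (i) applies, for instance, to $\mathbb{Z}^\nn$, to infinite-dimensional separable Banach
spaces and to $S_\infty$. Part (ii) applies to the unitary group of $\ell_2$ and to the
homeomorphism groups of compact manifolds of positive dimension.

M. Elekes and Z. Vidny\'anszky \cite{EV} proved that the Haar null ideal of a non-locally-compact
abelian Polish group has additivity $\omega_1$. M. Dole\v{z}al and V. Vlas\'ak \cite{DV} did the
same for Haar meager sets. Both proofs use sets of unbounded Borel rank, so they say nothing about
unions of closed sets, or about an ideal with an $F_\sigma$ base. The closest earlier result is due
to M. Elekes and M. Po\'or \cite{EP}. In non-locally-compact groups with an invariant metric they
constructed closed Haar null sets, indexed by $2^\nn$, such that the union over any perfect set of
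indices contains a translate of every compact set. The indices of the sets covered by a given Borel
Haar null set then form a co-analytic set with no perfect subset. There are thus at most $\omega_1$
of them, which gives cofinality $\cc$. Theorem A lowers this bound to $\omega$, and this is what
identifies the Tukey type. A perfect set theorem cannot do this in ZFC, since uncountable
co-analytic sets without perfect subsets may exist. We use a Borel game instead.

Elekes and Vidny\'anszky also asked \cite[\S 5]{EV} which of their results remain valid for
Aronszajn null sets.\footnote[4]{A Borel subset of a separable Banach space is \textit{Aronszajn
null} if for every sequence $(e_n)$ of non-zero vectors with dense span it is a union of Borel sets
$A_n$, where $A_n$ is Lebesgue null on every line parallel to $e_n$. The Aronszajn null ideal
consists of the subsets of such Borel sets.} Their three main conclusions all do.
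\medskip

\noindent \textbf{Theorem C.} \textit{Let $Y$ be an infinite-dimensional separable real Banach
space.}
\begin{enumerate}
\item[(i)] \textit{The Aronszajn null ideal of $Y$ is Tukey equivalent to $[\cc]^{\leq\omega}$.
Its additivity is $\omega_1$ and its cofinality is $\cc$.}
\item[(ii)] \textit{For every $1\leq\xi<\omega_1$ there is a Borel Aronszajn null set which is not
contained in any Aronszajn null $\PB^0_\xi$ set.}
\item[(iii)] \textit{There is a co-analytic set which is null for every non-degenerate Gaussian
measure, but is not contained in any Borel Aronszajn null set.}
\end{enumerate}
\medskip

The game in \S 2 is of the kind used in dichotomies for Hechler and Laver trees \cite{Mi}. The
functions to which it is applied play the role of the labeled trees of \cite{EP}. For related
phenomena concerning ideals of plane sets, see \cite{CP} and \cite{Fr}. The idea of moving all
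compact sets apart by infinite products of small translations goes back to S. Solecki \cite{So}.

\subsection{Preliminaries} For descriptive set theory we refer to \cite{Ke}. We write
$\nn=\{0,1,2,\dots\}$ and $\bs=\nn^\nn$. For $y,z\in\bs$, the relation $y\leq z$ is understood
coordinatewise, and $[z]$ denotes the compact set $\{y:y\leq z\}$. A Polish group is complete in
its two-sided uniformity. Consequently, if it is not locally compact, then for every neighborhood
$U$ of $1$ there is a neighborhood $U'$ of $1$ such that finitely many left translates of $U'$
never cover $U$.

We use Martin's theorem that Borel games, with moves in an arbitrary set, are determined
\cite[Theorem 20.5]{Ke}. We also use the separation lemma of P. M. Neumann \cite{Ne}: if a group
acts on a set, $S$ and $S'$ are finite subsets, and every point of $S$ has an infinite orbit, then
some element of the group moves $S$ to a set disjoint from $S'$.


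\section{Borel sets containing many graphs}

There are countably many continuous maps from $2^\nn$ to $\nn$, and each is bounded. So we can fix
a list $(\varphi_m)_{m\in\nn}$ of them in which every map appears infinitely often and
$\varphi_m\leq m$ for all $m$. For $a\in 2^\nn$ define $f_a:\bs\to\bs$ by
\[ f_a(z)(n)=\varphi_{z(n)}(a). \]
The map $f_a$ is continuous and $f_a(z)\leq z$ for all $z$.

\begin{prop}\label{p1}
Let $B\subseteq\bs\times\bs$ be a Borel set containing the graph of $f_a$ for uncountably many $a$.
Then for every $h\in\bs$ there is $z\geq h$ with $\{z\}\times[h]\subseteq B$.
\end{prop}
\begin{proof}
Put $D_a=\{(m,\varphi_m(a)):m\in\nn\}$. Call a set $S\subseteq\nn\times\nn$ \textit{small} if it is
disjoint from $D_a$ for infinitely many $a$. Consider the following game. In round $n$, Player I
chooses a small set $S_n$, and Player II answers with a pair $(z(n),y(n))\notin S_n$. Player I wins
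if $(z,y)\in B$. Both players always have a legal move, and the game is Borel. Hence it is
determined.

\begin{claim}
Player II has no winning strategy.
\end{claim}
\begin{proof}
Suppose that she has one. For a position $p$ consistent with it, with Player I to move, let $R_p$
be the set of all answers that the strategy gives to the possible moves at $p$. The set $R_p$ is
not small, since otherwise Player I could play $R_p$ itself. So $R_p$ meets $D_a$ for all but
finitely many $a$.

Starting from the empty position, form a countable tree of such positions as follows. For each $p$
in the tree and each $r\in R_p$, add one extension of $p$ by one round in which the strategy
answers $r$. For all but countably many $a$, the set $D_a$ meets $R_p$ for every $p$ in the tree.
Choose such an $a$ for which the graph of $f_a$ lies in $B$. The tree then has a branch along which
all the answers of Player II belong to $D_a$. The outcome of this play has the form $(z,f_a(z))$,
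so Player II loses it. This is a contradiction.
\end{proof}

Fix a winning strategy for Player I, and let $h\in\bs$. We choose $z(n)\geq h(n)$ recursively, so
that for every $y\leq h$ the pairs $(z(n),y(n))$ are legal answers to this strategy.

Suppose that $z(0),\dots,z(n-1)$ have been chosen. There are finitely many sequences $s\in\nn^n$
with $s(i)\leq h(i)$ for all $i<n$. Each determines a position, at which the strategy plays a small
set $S_s$. By smallness we can pick pairwise distinct points $a_{s,k}\in 2^\nn$, for all these $s$
and all $k\leq h(n)$, such that $S_s\cap D_{a_{s,k}}=\varnothing$. Choose $m\geq h(n)$ with
$\varphi_m(a_{s,k})=k$ for all $s$ and $k$. Then $(m,k)\in D_{a_{s,k}}$, and so $(m,k)\notin S_s$.
We set $z(n)=m$.

As the strategy is winning, $(z,y)\in B$ for every $y\leq h$.
\end{proof}

The next lemma lets us transfer Proposition \ref{p1} to other spaces.

\begin{lem}\label{l1}
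For every non-empty Polish space $V$ there is a continuous map $\Pi:\bs\to V$ such that the compact
sets $K_z=\Pi([z])$ have the following properties.
\begin{enumerate}
\item[(i)] Every compact subset of $V$ is contained in some $K_z$.
\item[(ii)] For every increasing open cover $(O_m)$ of $V$ there is a continuous map
$g:\bs\to\nn$ with $K_z\subseteq O_{g(z)}$ for all $z$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a complete compatible metric $d$ and a dense sequence $(e_i)$. Given $y\in\bs$, let
$p_0=e_{y(0)}$. Let $p_{n+1}=e_{y(n+1)}$ if $d(p_n,e_{y(n+1)})\leq 2^{1-n}$, and $p_{n+1}=p_n$
otherwise. Then $\Pi(y)=\lim p_n$ is continuous. If every point of a compact set $K$ is within
$2^{-n}$ of $\{e_i:i\leq z(n)\}$ for every $n$, then $K\subseteq K_z$. This gives (i).

Suppose that $K_z\subseteq O_m$. There is $n$ such that $\Pi(y)\in O_m$ whenever $y(i)\leq z(i)$
for all $i<n$; otherwise a sequence of counterexamples would accumulate at a point of $[z]$. So the
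sets $\{z:K_z\subseteq O_m\}$ are open, and they cover $\bs$. Refining this cover by a partition
into clopen sets gives (ii).
\end{proof}


\section{Separating the translates of compact sets}

In this section $G$ is a non-locally-compact Polish group. For a suitable open neighborhood $V$ of
$1$, and the sets $K_z\subseteq V$ of Lemma \ref{l1}, we shall find continuous maps $z\mapsto s_z$
and $z\mapsto t_z$ from $\bs$ to $G$ such that the sets $L_z=s_zK_zt_z$ satisfy the first, or both,
of the following conditions.
\begin{enumerate}
\item[(P1)] If $x_i\in L_{z_i}$ and the sequence $(x_i)$ converges, then $(z_i)$ converges.
\item[(P2)] If $z_1,\dots,z_4$ are pairwise distinct and $x_i\in L_{z_i}$, then
$x_1x_2^{-1}x_3\neq x_4$.
\end{enumerate}
Note that (P1) makes the sets $L_z$ pairwise disjoint.

\subsection{Groups with an invariant metric}

\begin{prop}\label{p2}
If $G$ admits an invariant metric, then {\rm (P1)} and {\rm (P2)} can be achieved with $V=G$ and
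$t_z=1$. Moreover, the union of the sets $L_z^{-1}L_{z'}$ over all $z\neq z'$ is meager.
\end{prop}
\begin{proof}
Let $d$ be the metric and let $B(r)$ be the open ball of radius $r$ about $1$. Choose positive
numbers $\delta_n$ with $\delta_{n+1}<\delta_n/2$ such that $B(\delta_n)$ cannot be covered by
finitely many balls of radius $20\delta_{n+1}$. Fix an increasing sequence $(F_m)$ of finite
symmetric sets containing $1$, with dense union. By Lemma \ref{l1} there are continuous maps
$g_n:\bs\to\nn$ with $K_z\subseteq B(\delta_{n+1})F_{g_n(z)}$.

A \textit{node of level $n$} is an element of $(\nn\times\nn)^{n+1}$. To $z$ we attach the nodes
$\nu_n(z)=(z(i),g_i(z))_{i\leq n}$. For every node $\nu$ of level $n$ we shall choose
$w_\nu\in B(\delta_n)$ and put
\[ s_\nu=w_\nu s_{\nu^-}, \qquad P_\nu=s_\nu F_m. \]
Here $\nu^-$ is $\nu$ without its last pair, $s_\varnothing=1$, and $m$ is the second entry of the
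last pair of $\nu$. We proceed level by level, and within a level along an enumeration of type
$\omega$. When $\nu$ is reached, let $Q$ be the union of the sets $P_{\nu'}$ over the earlier nodes
$\nu'$ of the same level. Choose $w_\nu$ so that
\begin{equation}\label{e1}
d\big(P_\nu,\ QQ^{-1}Q\cup QF_n\big)\geq 20\delta_{n+1}.
\end{equation}
This is possible because, by invariance, the forbidden values of $w_\nu$ lie in finitely many balls
of radius $20\delta_{n+1}$.

The limit $s_z=\lim_n s_{\nu_n(z)}$ exists, is continuous in $z$, and is within $2\delta_{n+1}$ of
$s_{\nu_n(z)}$. Hence every point of $L_z=s_zK_z$ is within $3\delta_{n+1}$ of $P_{\nu_n(z)}$.

If $x\in L_z$, $x'\in L_{z'}$ and $\nu_n(z)\neq\nu_n(z')$, then \eqref{e1} and the symmetry of
$F_n$ give
\begin{equation}\label{e2}
d(x^{-1}x',F_n)\geq 14\delta_{n+1}.
\end{equation}
In particular $d(x,x')\geq 14\delta_{n+1}$, and (P1) follows. If $z\neq z'$, then \eqref{e2} holds
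for all large $n$. For each $N$, the set of $u\in G$ with $d(u,F_n)\geq 14\delta_{n+1}$ for all
$n\geq N$ is closed and misses the dense set $\bigcup_m F_m$. This proves the last assertion.

Finally, suppose that (P2) fails. Choose $n$ such that the four nodes $\nu_n(z_i)$ are distinct,
and let $\nu=\nu_n(z_j)$ be the last of them in the enumeration. The equation
$x_1x_2^{-1}x_3=x_4$ expresses $x_j$ as $xy^{-1}y'$, where $x,y,y'$ are the other three points. So
$x_j$ is within $9\delta_{n+1}$ of $QQ^{-1}Q$ and within $3\delta_{n+1}$ of $P_\nu$. This
contradicts \eqref{e1}.
\end{proof}

\subsection{Arbitrary groups}
Without an invariant metric we translate on the two sides in turn. A \textit{frame} in $G$ consists
of sets $U_m$ and $F_m$ $(m\in\nn)$ and elements $w_{l,m}$ $(l\leq m-2)$ such that:
\begin{enumerate}
\item[(F1)] the $U_m$ form a base of symmetric open neighborhoods of $1$, and
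$U_{m+1}^3\subseteq U_m$;
\item[(F2)] the $F_m$ are finite symmetric sets containing $1$, with dense union, and
$F_m^2\subseteq F_{m+1}$;
\item[(F3)] $fU_{m+1}f^{-1}\subseteq U_m$ for every $f\in F_m$;
\item[(F4)] $w_{l,m}\in U_l\cap F_{m+1}$ and $w_{l,m}\notin F_{m-1}U_{l+1}$.
\end{enumerate}
A frame is obtained by recursion. Given $U_m$ and $F_m$, take $U_{m+1}$ so small that (F1) and (F3)
hold and finitely many left translates of $U_{m+1}$ never cover $U_m$. Then pick the elements
$w_{l,m}$ and a sufficiently large $F_{m+1}$.

Fix a frame and put $V=U_{103}$. By Lemma \ref{l1} there are continuous maps $g_i:\bs\to\nn$ with
$K_z\cup K_z^{-1}\subseteq U_iF_{g_i(z)}$. For $z\in\bs$ define $\sigma_n=\sigma_n(z)$ by
$\sigma_0=100$, $\sigma_1=200$ and
\[ \sigma_{n+1}=100\cdot 2^{\sigma_n}\,3^{g_{\sigma_n+3}(z)}\,5^{z(n-1)} \qquad (n\geq 1). \]
This is a strictly increasing sequence of multiples of $100$, and each $\sigma_n$ is a locally
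constant function of $z$. For every $n\geq 0$ we have
\begin{equation}\label{e3}
K_z\cup K_z^{-1}\subseteq U_{\sigma_n+3}F_{\sigma_{n+1}-100};
\end{equation}
for $n=0$ this comes from the choice of $V$. For $n\geq 2$, the number $\sigma_n$ determines
$\sigma_{n-1}$ and $z(n-2)$, and hence it determines $n$ and $z(0),\dots,z(n-2)$. So the sequences
attached to distinct points of $\bs$ have only finitely many values in common.

Put $w_n=w_{\sigma_n,\,\sigma_{n+2}-20}$, and define $q_0=q_1=1$ and $q_{n+2}=w_nq_n$. Then
\[ w_n\in U_{\sigma_n}\cap F_{\sigma_{n+2}-19} \quad\text{and}\quad q_n\in F_{\sigma_n-18}. \]
We have $q_{n+2}q_n^{-1}\in U_{\sigma_n}$ and, by (F3), $q_n^{-1}q_{n+2}\in U_{\sigma_n-1}$. By
(F1), the sequences $(q_{2n})$ and $(q_{2n+1})$ are therefore Cauchy in the two-sided uniformity,
uniformly in $z$. Their limits $r_0$ and $r_1$ are continuous in $z$, and
\begin{equation}\label{e4}
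r_i\in U_{\sigma_n}^2\,q_n \quad\text{whenever } n\equiv i \pmod 2 .
\end{equation}
We set $s_z=r_0$ and $t_z=r_1^{-1}$, so that $L_z=r_0K_zr_1^{-1}$.

\begin{prop}\label{p3}
For every frame, the sets $L_z$ just defined satisfy {\rm (P1)}.
\end{prop}
\begin{proof}
Let $N\geq 2$. For $x\in G$ write $\tilde x=x$ if $N$ is even and $\tilde x=x^{-1}$ if $N$ is odd.

\begin{claim}\label{c1}
Let $x\in L_z$, and put $\rho=\sigma_{N-1}(z)$ and $\theta=\sigma_N(z)$. Then
\[ \tilde x\in F_{\theta-18}U_{\rho-2} \quad\text{and}\quad
\tilde x\notin F_{\theta-30}U_{\rho-10}. \]
\end{claim}
\begin{proof}
Put $\tau=\sigma_{N-2}$ and $w=w_{N-2}$. By \eqref{e4} we can write
\[ \tilde x=u\,w\,e\,u', \qquad e=q_{N-2}\,k\,q_{N-1}^{-1}, \]
with $u\in U_{\theta-1}$, $u'\in U_{\rho-1}$ and $k\in K_z\cup K_z^{-1}$. We approximate $k$ in two
ways.

First, \eqref{e3} gives $k=u_1f_1$ with $u_1\in U_{\tau+3}$ and $f_1\in F_{\rho-100}$. Conjugate
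$U_{\rho-12}$ successively by $q_{N-1}^{-1}$, $f_1$, $u_1$ and $q_{N-2}$. The results lie in
$U_{\rho-13}$, $U_{\rho-14}$, $U_{\tau+2}$ and $U_{\tau+1}$ respectively. Thus
\begin{equation}\label{e5}
eU_{\rho-12}e^{-1}\subseteq U_{\tau+1}.
\end{equation}

Second, \eqref{e3} applied to $k^{-1}$ gives $k=f_2u_2$ with $f_2\in F_{\theta-100}$ and
$u_2\in U_{\rho+3}$. Hence $e=e_0u_3$, where $e_0=q_{N-2}f_2q_{N-1}^{-1}\in F_{\theta-98}$ and
$u_3\in U_{\rho+2}$. Since $we_0\in F_{\theta-18}$, we get from (F3) that
\[ \tilde x\in we_0\,U_{\theta-2}U_{\rho+2}U_{\rho-1}\subseteq we_0\,U_{\rho-2}. \]
This proves the first assertion.

If $\tilde x\in F_{\theta-30}U_{\rho-10}$, then $we_0\in F_{\theta-30}U_{\rho-11}$. By \eqref{e5},
\[ e_0U_{\rho-11}e_0^{-1}\subseteq eU_{\rho-12}e^{-1}\subseteq U_{\tau+1}. \]
So $w\in F_{\theta-30}e_0^{-1}U_{\tau+1}\subseteq F_{\theta-29}U_{\tau+1}$. But
$w=w_{\tau,\theta-20}$, and this contradicts (F4).
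\end{proof}

Suppose that $x\in L_z$, $x'\in L_{z'}$, $\sigma_{N-1}(z)=\sigma_{N-1}(z')=\rho$ and
$\sigma_N(z)<\sigma_N(z')$. The last two numbers differ by at least $100$, so Claim \ref{c1} gives
$\tilde x'\notin\tilde xU_{\rho-2}$. Now let $x_i\in L_{z_i}$ be a convergent sequence. If
$\sigma_{N-1}(z_i)$ is eventually constant, it follows that so is $\sigma_N(z_i)$. By induction
this holds for every $N$, and therefore $(z_i)$ converges.
\end{proof}

\subsection{Non-archimedean groups}

\begin{prop}\label{p4}
If $G$ is non-archimedean, then there is a frame for which the sets $L_z$ also satisfy {\rm (P2)}.
\end{prop}
\begin{proof}
View $G$ as a closed group of permutations of a countable set $X$, acting on the right. We choose
increasing finite sets $X_m$ with union $X$, together with sets $F_m$ as in (F2). Let $U_m$ be the
pointwise stabilizer of $X_m$, and let
\[ A_m=\{v\in X: \text{the orbit } vU_m \text{ is finite}\}. \]
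The sets $A_m$ increase, $X_m\subseteq A_m$, and $A_m$ is $U_m$-invariant. Since $U_m$ is not
compact, $A_m\neq X$. By recursion we can arrange the following.
\begin{enumerate}
\item[(a)] $X_mF_m\subseteq X_{m+1}$ and $X_{m+1}\not\subseteq A_m$.
\item[(b)] If $v\in X_m\cap A_l$ for some $l$, then $vU_l\subseteq X_{m+1}$.
\item[(c)] For $l\leq m-2$ there is $w_{l,m}\in U_l\cap F_{m+1}$ with
$(X_m\setminus A_l)w_{l,m}\cap X_m=\varnothing$.
\end{enumerate}
Condition (b) is automatic for $l\geq m$. The elements in (c) are provided by Neumann's lemma.

This is a frame. Conditions (F1) and (F2) are clear, and (F3) follows from (a). For (F4), pick
$v\in X_{l+1}\setminus A_l$. If $w_{l,m}\in F_{m-1}U_{l+1}$, then $vw_{l,m}^{-1}$ belongs to
$X_m\setminus A_l$, and $w_{l,m}$ sends it to $v\in X_m$. This contradicts (c).

Let $c(v)$ be the least $m$ with $v\in X_m$. From (a), (b) and (F3) we obtain three rules.
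\begin{enumerate}
\item[(R1)] If $f\in F_m$, then $c(vf)\leq\max\{c(v),m\}+1$.
\item[(R2)] If $v\in A_l$ and $u\in U_l$, then $|c(vu)-c(v)|\leq 1$.
\item[(R3)] If $f\in F_m$, then $A_mf\subseteq A_{m+1}$.
\end{enumerate}
The next claim says that an element of $L_z$ can change $c$ substantially only by a jump to, or
from, one of the levels $\sigma_n(z)$.

\begin{claim}\label{c2}
Let $x\in L_z$, $v_0\in X$ and $v_1=v_0x$. For $i=0,1$ let $n_i$ be the least $n\equiv i\pmod 2$
with $v_i\in A_{\sigma_n}$. Put $N=\max\{n_0,n_1\}$ and $\theta=\sigma_N$. Then:
\begin{enumerate}
\item[(i)] $c(v_i)\leq\max\{c(v_{1-i}),\theta\}+6$ for $i=0,1$;
\item[(ii)] if $N\geq 2$, then $\max\{c(v_0),c(v_1)\}>\theta-25$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $n=\min\{n_0,n_1\}$, so that $n<N$. Denote by $v$ the point corresponding to $n$ and by $v'$
the one corresponding to $N$. We have $v_0r_0k=v_1r_1$ for some $k\in K_z$. As the $U_m$ are
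groups, \eqref{e3} and \eqref{e4} turn this into
\begin{equation}\label{e6}
v\,u\,q_n\,u''f=v'u'q_N,
\end{equation}
where $u\in U_{\sigma_n}$, $u'\in U_\theta$, $u''\in U_{\sigma_n+1}$ and $f\in F_{\theta-100}$.

Here $v\in A_{\sigma_n}$ and $v'\in A_\theta$, while $vuq_n\in A_{\sigma_n+1}$ by (R3). So one
passes from $v$ to $v'$ by the six steps
\[ u,\quad q_n,\quad u'',\quad f,\quad q_N^{-1},\quad (u')^{-1}. \]
Each step, taken in either direction, is covered by (R2) or by (R1) with $m=\theta$. This proves
(i).

For (ii), assume that $c(v),c(v')\leq\theta-25$. By the minimality of $N$ we have
$v'\notin A_{\sigma_{N-2}}$. Hence $v'u'\in X_{\theta-20}\setminus A_{\sigma_{N-2}}$. Since
$q_N=w_{N-2}q_{N-2}$, equation \eqref{e6} reads
\[ (v'u')\,w_{N-2}=v\,u\,q_n\,u''f\,q_{N-2}^{-1}. \]
The elements $q_n$, $f$ and $q_{N-2}$ lie in $F_{\theta-100}$. So five applications of (R1) and
(R2) show that the right-hand side is in $X_{\theta-20}$. This contradicts (c), because
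$w_{N-2}=w_{\sigma_{N-2},\,\theta-20}$.
\end{proof}

Now let $z_1,\dots,z_4$ be distinct, let $x_i\in L_{z_i}$, and assume that $x_1x_2^{-1}x_3=x_4$.
Choose $m\equiv 50\pmod{100}$ larger than every value shared by two of the four sequences
$(\sigma_n(z_i))_n$. In particular $m>200$. By (a) there is $y_0\in X_{m+1}\setminus A_m$. Define
$y_1,y_2,y_3$ so that
\[ y_0x_1=y_1,\qquad y_2x_2=y_1,\qquad y_2x_3=y_3,\qquad y_0x_4=y_3; \]
the last equation follows from the others. We regard these equations as the four edges of a cycle.
Let $\theta_i$ be the number that Claim \ref{c2} attaches to the $i$-th edge, and let
$\Theta=\max_i\theta_i$.

As $y_0\notin A_m$, we have $\theta_1>m$, and so $\Theta\geq m+50$. By the choice of $m$, the
maximum is attained at exactly one edge, and $\theta_i\leq\Theta-100$ at the other three. By Claim
\ref{c2}(ii), an endpoint $y$ of the exceptional edge satisfies $c(y)>\Theta-25$.

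On the other hand, $c(y_0)\leq\Theta-49$, and $y$ can be reached from $y_0$ along at most three of
the other edges. By Claim \ref{c2}(i), $c(y)\leq\Theta-49+18=\Theta-31$. This contradiction proves
(P2).
\end{proof}


\section{Haar null, Haar meager and Aronszajn null sets}

\begin{proof}[Proof of Theorem A]
Take $V$, $s_z$ and $t_z$ from Proposition \ref{p2} if $G$ admits an invariant metric, from
Proposition \ref{p4} if $G$ is non-archimedean, and from Proposition \ref{p3} otherwise. Put
$\Psi(z,y)=s_z\Pi(y)t_z$ and
\[ E_a=\{\Psi(z,f_a(z)): z\in\bs\}. \]
Since $f_a(z)\leq z$, the point $\Psi(z,f_a(z))$ belongs to $L_z$. By (P1), the continuous map
$z\mapsto\Psi(z,f_a(z))$ is a homeomorphism onto a closed set. If (P2) holds, then $E_a$ is a Sidon
set.

Let $B$ be a Borel set containing $E_a$ for uncountably many $a$, and let $K\subseteq V$ be
compact. Choose $h$ with $K\subseteq K_h$. Proposition \ref{p1}, applied to $\Psi^{-1}(B)$, gives
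$z$ with $\{z\}\times[h]\subseteq\Psi^{-1}(B)$. Then $s_zKt_z\subseteq B$.
\end{proof}

\begin{lem}\label{l2}
Let $\iii$ be a $\sigma$-ideal with a Borel base on a Polish space. Suppose that $E_a\in\iii$ for
all $a\in 2^\nn$, and that each Borel member of $\iii$ contains $E_a$ for only countably many $a$.
Then $\iii$ is Tukey equivalent to $[\cc]^{\leq\omega}$, its additivity is $\omega_1$, and its
cofinality is $\cc$.
\end{lem}
\begin{proof}
Send a countable set $C\subseteq 2^\nn$ to $\bigcup_{a\in C}E_a$. An unbounded family of countable
sets has uncountable union, so its image is unbounded in $\iii$.

Conversely, send $A\in\iii$ to $\{B_A\}$, where $B_A\in\iii$ is a Borel set containing $A$. There
are $\cc$ Borel sets. A subfamily of $\iii$ which uses only countably many sets $B_A$ is bounded by
their union. So this map also preserves unboundedness.

The union of any $\omega_1$ of the sets $E_a$ is not in $\iii$, and fewer than $\cc$ members of
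$\iii$ cannot serve as supersets for all the $E_a$. This gives the two cardinal invariants.
\end{proof}

\begin{proof}[Proof of Theorem B]
None of the ideals in question has a locally thick member. By Theorem A and Lemma \ref{l2}, it is
enough to check that they contain the sets $E_a$. In case (i) these are closed Sidon sets, and we
apply \cite[Theorem 2.1]{IP}.

In case (ii), let $C\subseteq G$ be a non-degenerate continuum. Every non-empty relatively open
subset of $C$ contains a non-degenerate continuum. The set $gE_ah$ is closed and totally
disconnected, so its intersection with $C$ is nowhere dense in $C$. Hence $E_a$ is Haar meager.
\end{proof}

\begin{proof}[Proof of Theorem C]
By a theorem of M. Cs\"ornyei \cite{Cs}, the following are equivalent for a Borel subset of $Y$: it
is Aronszajn null; it is null for all non-degenerate Gaussian measures; it is null for all cube
measures. A \textit{cube measure} is the law of $x+\sum_n\eta_ne_n$, where the $\eta_n$ are
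independent and uniform on $[0,1]$, and $(e_n)$ is a linearly independent sequence with dense span
and $\sum_n\|e_n\|<\infty$. Fix a cube measure $\mu$, with compact support $K$. Its translates are
cube measures, so Aronszajn null sets are Haar null.

A Borel Sidon set is null on every line, because a set of reals of positive measure contains four
distinct points $x$, $x+u$, $x+v$ and $x+u+v$. So Borel Sidon sets are Aronszajn null, and (i)
follows from Theorem A and Lemma \ref{l2}.

For (ii) and (iii) we diagonalize against a universal set, as in \cite{EV}. Apply Proposition
\ref{p2} to $Y$, choose $h$ with $K\subseteq K_h$, and let $Z=\{z:h\leq z\leq h+1\}$. This is a
Cantor set. By (P1), the map $\Phi(z,k)=s_z+k$ is a homeomorphism of $Z\times K$ onto a compact
set. By (P2), it sends the graph of any partial function from $Z$ to $K$ to a Sidon set. For
$\mathcal U\subseteq Z\times Y$ put
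\[ R=\{(z,k)\in Z\times K: s_z+k\notin\mathcal U_z\}. \]

(ii) Let $\mathcal U$ be universal for the $\PB^0_\xi$ subsets of $Y$. The set
$D=\{z:\mu(R_z)>0\}$ is Borel. By the large section uniformization theorem
\cite[Corollary 18.7]{Ke}, there is a Borel function on $D$ whose graph lies in $R$. The image $E$
of this graph under $\Phi$ is a Borel Sidon set. If $E\subseteq\mathcal U_z$, then $z\notin D$.
This means that $\mu(\mathcal U_z-s_z)=1$, so $\mathcal U_z$ is not Aronszajn null.

(iii) Let $\mathcal U$ be universal for the analytic subsets of $Y$. By Kond\^o's theorem
\cite[Theorem 36.14]{Ke}, the set $R$ has a co-analytic uniformization. Its image $E$ under $\Phi$
is a co-analytic Sidon set. It is universally measurable and all its Borel subsets are Aronszajn
null, so it is null for every non-degenerate Gaussian measure. If $E\subseteq\mathcal U_z$, then
$R_z=\varnothing$. Hence $s_z+K\subseteq\mathcal U_z$, and $\mathcal U_z$ is not Aronszajn null.
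\end{proof}

Proposition \ref{p2} reaches one more ideal. A Borel set $B\subseteq G$ is \textit{generically left
Haar null} if the measures $\mu$ with $\mu(gB)=0$ for all $g\in G$ form a co-meager subset of the
space of Borel probability measures on $G$. P. Dodos \cite[Theorem A]{Do} proved that, in an
uncountable Polish group, this is the case whenever $B^{-1}B$ is meager.

\begin{cor}
If $G$ is a non-locally-compact Polish group with an invariant metric, then the $\sigma$-ideal
generated by the generically left Haar null Borel sets is Tukey equivalent to
$[\cc]^{\leq\omega}$.
\end{cor}
\begin{proof}
By the last assertion of Proposition \ref{p2}, each $E_a^{-1}E_a$ is meager. So $E_a$ belongs to
the ideal. Since $V=G$ and $t_z=1$, a Borel set containing uncountably many $E_a$ contains a left
translate of every compact set, and does not belong to the ideal. Now apply Lemma \ref{l2}.
\end{proof}

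\noindent \textbf{The remaining groups.} The first assertion of Theorem A holds in every
non-locally-compact Polish group, but we have shown that the sets $E_a$ are Haar null only under
one of two additional hypotheses. We do not know whether Theorem B(i) holds without them. The proof
of Proposition \ref{p4} needs a single small element that moves any prescribed finite set of points
with infinite orbits far away, and we have no substitute for Neumann's lemma in general. For Haar
meager sets, the only groups left undecided by Theorem B are those which contain no non-degenerate
continuum, admit no invariant metric and are not non-archimedean.

\begin{rem}
In Theorem A one cannot replace ``Borel'' by ``universally measurable'' in ZFC. The proof of
\cite[Theorem 2.1]{IP} gives one measure which annihilates all translates of all Borel Sidon sets.
Under Martin's Axiom and $\cc>\omega_1$, a union of $\omega_1$ closed Sidon sets is universally
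measurable, and its translates are annihilated by the same measure.
\end{rem}


\end{document}
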